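# Confounder Control Beyond Adjustment: A List of Causes Is Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disjunctive cause criterion finds a sufficient adjustment set, if one exists, from a list of the covariates that cause the treatment or the outcome. Confounding can also be removed in some graphs that have no sufficient adjustment set, but the general methods for doing so start from the causal graph. We show that the list of causes is still enough. Consider all graphs with hidden variables in which some weighting of the sample reproduces the joint distribution that the outcome and its measured risk factors would have in a randomized trial. Under a faithfulness assumption that is generic for continuous variables, a graph is of this kind if and only if the disjunctive cause set is sufficient or a sequence of propensity weights passes a test on the observed distribution. Weights that pass always give the causal effect, and the test needs neither a causal order among the covariates nor a known instrument. Hence, with $n$ pre-treatment covariates, $n$ yes-or-no answers can replace the graph. We prove that no smaller number will do. If only identifiability of the marginal effect is assumed, order $n\log n$ answers are needed.

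## 1. Introduction

An investigator who estimates a causal effect from observational data must say something about how the covariates are causally related to the treatment and the outcome. How much must be said? Guo, Lundborg and Zhao (2022) sort the methods of confounder selection by whether they assume full, partial or no knowledge of the causal graph. They single out partial knowledge as the case that is usual in practice and most in need of theory, and they suggest that data might complement it.

The best known result for this case is due to VanderWeele and Shpitser (2011). Their disjunctive cause criterion adjusts for every measured pre-treatment covariate that causes the treatment or the outcome. It asks one question per covariate and succeeds whenever adjustment for any subset would. It gives no guarantee when no subset is sufficient.

Confounding may be removable even then. The standard example is the napkin graph (Helske, Tikka and Karvanen, 2021; Guo et al., 2025). The algorithms of Shpitser and Pearl (2006) and Huang and Valtorta (2006) find every identifiable effect, and Bhattacharya, Nabi and Shpitser (2022) turn the resulting formulas into weighting estimators. Freni, Henckel and Weichwald (2026) ask whether a proposed formula is correct, and Tikka (2026) settles this for the napkin formula. All of these methods take a graph as input.

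Another line of work learns the formula from data. Entner, Hoyer and Spirtes (2013) give rules that certify an adjustment set and are complete for conditional independence information. Jaber, Zhang and Bareinboim (2019) treat general formulas in Markov equivalence classes. Neither method applies to the napkin graph, which implies no conditional independence. It does imply a generalized constraint of the kind found by Robins (1986) and Verma and Pearl (1990). Bhattacharya and Nabi (2022) use such a constraint to test the front-door model on four variables, and Shah, Shanmugam and Kocaoglu (2023) obtain front-door formulas when the children of the treatment are known. The tests of Entner et al. and of Bhattacharya and Nabi are the closest precedents for ours. Each certifies one type of formula.

In this article we allow every weighting by the treatment and the pre-treatment covariates. Our main result, Theorem 2, says that whenever such a weighting can control confounding, either the disjunctive cause set is sufficient or the data determine the effect on their own. The list of causes therefore does as well as the whole graph. The main difficulty is that an analyst without the graph has to try weights that correspond to no intervention. We must show that these, too, give the right answer whenever they pass the test.

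Section 2 states the objectives. Section 3 gives the results, arranged by the amount of structural knowledge they use, and Section 4 discusses their limits. Proofs are in the Appendix.

## 2. Objectives of confounder control

Let $A$ be a binary treatment, $Y$ an outcome and $Y_a$ the potential outcome at level $a$. Let $X$ be a finite set of pre-treatment variables, of which a subset $S$ of size $n$ is measured. The causal structure is a directed acyclic graph (DAG) $\mathcal G$ on $X\cup\{A,Y\}$. It contains $A\to Y$, since an effect is not ruled out in advance, and no other edge out of $A$ or $Y$.

Each variable other than $A$ takes values in $[0,1]$ or in a finite set with at least two elements. Densities are taken with respect to uniform distributions. A *model* on $\mathcal G$ specifies these ranges and, for each vertex $v$, a conditional density $\theta_v$ given its parents that is bounded away from zero and infinity. The joint density is $p=\prod_v\theta_v$, and $(X,Y_a)$ has density $p(x)\theta_Y(y\mid a,x)$. A model is *finite* if all ranges are finite.

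### 2.1 Primary objective

We want to weight the sample so that each treatment group resembles an arm of a randomized trial. Let $D$ be the set of measured *risk factors*, meaning the covariates in $S$ that have a directed path to $Y$ avoiding $A$.

**Definition 1.** The graph $\mathcal G$ is *controllable* if for every model on $\mathcal G$ there is a weight $\omega(S,A)\ge0$ such that
$$
\mathbb E\big[\omega(S,A)\,1\{A=a\}\,h(D,Y)\big]=\mathbb E\big[h(D,Y_a)\big] \tag{1}
$$
for both levels $a$ and all bounded $h$.

The weight may depend on the graph and the model in any way. Definition 1 thus describes the most that a fully informed analyst could achieve by weighting.

A set of covariates is a *sufficient adjustment set* if it blocks all back-door paths from $A$ to $Y$. Write
$$
C_{\mathrm{disj}}=S\cap\big[\mathrm{An}_{\mathcal G}(A)\cup\mathrm{An}_{\mathcal G}(Y)\big]
$$
for the disjunctive cause set. If some subset of $S$ is sufficient, then so is $C_{\mathrm{disj}}$ (VanderWeele and Shpitser, 2011), and we will see that $\mathcal G$ is controllable. The converse fails.

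### 2.2 Secondary objective

We also want to ask as little as possible of subject-matter experts. Suppose the analyst knows the distribution of the observed variables $V=S\cup\{A,Y\}$, and an expert knows the graph and the model. We measure structural knowledge by the number of yes-or-no questions, of any kind, that the expert must answer before the analyst can compute the distribution of $Y_a$. Eliciting $C_{\mathrm{disj}}$ takes $n$ questions. Eliciting the graph among the observed variables takes order $n^2$.

## 3. Approaches to confounder control

All of our methods use one family of weights.

**Definition 2.** A *plan* consists of distinct covariates $Z=(Z_1,\dots,Z_k)$ in $S$, with $k\ge0$, and sets $W_1,\dots,W_{k+1}\subseteq S\setminus Z$. Put $Z_{k+1}=A$, $q_0=p$ and
$$
q_j=\frac{q_{j-1}}{q_{j-1}(z_j\mid z_1,\dots,z_{j-1},w_j)},\qquad j=1,\dots,k+1 .
$$

Step $j$ divides by a propensity score for $Z_j$, computed in the population produced by the earlier steps. Each $q_j$ is a probability density, and the weight $q_{k+1}/p$ is computed from the distribution of $(S,A)$ alone. The sets $W_j$ need not be nested, and nothing has to respect the causal order. The case $k=0$ is ordinary adjustment for $W_1$.

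Each plan comes with two statements about the observed distribution, which we call invariance and non-relevance:
$$
\text{(I)}\quad Y\perp\!\!\!\perp Z\mid A\ \text{ under } q_{k+1},
\qquad\qquad
\text{(N)}\quad A\perp\!\!\!\perp Z\ \text{ under } q_k .
$$

**Definition 3.** A plan is *certified* if (I) holds and (N) fails.

In particular, a certified plan has $k\ge1$. As in other constraint-based methods, we exclude accidental independences.

**Assumption 1 (Faithfulness).** For every plan, each of (I) and (N) holds in the true model only if it holds in all finite models on $\mathcal G$.

Unlike the faithfulness condition of Bhattacharya and Nabi (2022), this does not assume that a weighted distribution showing an independence is an interventional distribution.

**Proposition 1.** *For every $\mathcal G$ there is an integer $\ell_{\mathcal G}$ with the following property. Fix ranges such that each variable other than $A$ is continuous or has at least $\ell_{\mathcal G}$ levels. Then the models satisfying Assumption 1 form an open and dense set in the supremum norm. If all ranges are finite, the remaining models have Lebesgue measure zero.*

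### 3.1 Control with full structural knowledge

We use the latent projection of $\mathcal G$ onto $V$. It has an edge $u\to v$ if $\mathcal G$ has a directed path from $u$ to $v$ whose interior vertices are hidden. It has an edge $u\leftrightarrow v$ if some hidden vertex has such paths to both $u$ and $v$. A set is *connected* if it is connected by the bidirected edges within it. The *districts* of a set are its maximal connected subsets.

**Definition 4.** An *obstruction* is a connected set $T\supseteq\{A,Y\}$ such that, in the latent projection, every vertex of $T\setminus(D\cup\{Y\})$ has a child in $T$.

This is a variant of the hedge of Shpitser and Pearl (2006). Let $\mathcal G^+$ be $\mathcal G$ with an edge $d\to Y$ added for every $d\in D$.

**Theorem 1.** *The following are equivalent.*

*(a) $\mathcal G$ is controllable.*

*(b) $\mathcal G$ has no obstruction.*

*(c) There is a plan whose weight $\omega=2q_{k+1}/p$ satisfies (1) in every model on $\mathcal G$.*

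*(d) The distribution of $Y_a$ is identifiable in $\mathcal G^+$: finite models on $\mathcal G^+$ that agree on the observed distribution also agree on it.*

So nothing is lost by restricting attention to plans. By (d), the controllable graphs are those in which the effect can be identified without assuming that some risk factor lacks a direct effect on the outcome.

**Example 1.** The napkin graph has $L\to Z\to A\to Y$ and $A\leftrightarrow L\leftrightarrow Y$. No subset of $\{L,Z\}$ is sufficient. There is no obstruction, because the only connected set containing $A$ and $Y$ is $\{L,A,Y\}$, in which $L$ has no child. The plan with $k=1$, $W_1=\{L\}$ and $W_2=\emptyset$ gives
$$
q_2(y\mid a,z)=\frac{\sum_l p(a,y\mid z,l)\,p(l)}{\sum_l p(a\mid z,l)\,p(l)} .
$$

**Example 2.** Take $L_1\to Z_1\to L_2\to Z_2\to A\to Y$ with $Z_2\leftrightarrow L_1\leftrightarrow L_2$ and $A\leftrightarrow L_2\leftrightarrow Y$. The proof of Theorem 1 produces the plan with $W_1=\{L_1\}$, $W_2=\{L_2\}$ and $W_3=\emptyset$. Here $L_1$ enters the first propensity score and is then dropped.

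### 3.2 Control with partial structural knowledge

Now suppose the analyst is told only $C_{\mathrm{disj}}$.

> **Extended disjunctive cause rule.** If some plan is certified, choose any such plan and report $q_{k+1}(y\mid a)$. Otherwise, adjust for $C_{\mathrm{disj}}$.

**Theorem 2 (A list of causes is enough).** *Under Assumption 1, $\mathcal G$ is controllable if and only if $C_{\mathrm{disj}}$ is a sufficient adjustment set or some plan is certified. Whenever $\mathcal G$ is controllable, the extended disjunctive cause rule returns the density of $Y_a$.*

The rule is not told the set $D$, the order of the covariates, or anything about hidden variables. Some form of faithfulness is unavoidable: any distribution from Example 1 is also generated by a complete DAG without hidden variables, which has the same $C_{\mathrm{disj}}$ and in general a different effect.

The next result shows that no other choice of questions is more economical, even when adjustment is known to be possible.

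**Theorem 3 (Optimality).** *Fix finite ranges for $S$ and let $Y$ be binary. For almost every distribution $P$ of $V$ and every $J\subseteq S$, there is a model with observed distribution $P$ that satisfies Assumption 1 and in whose graph $C_{\mathrm{disj}}=J$ is sufficient. These $2^n$ models have distinct average treatment effects.*

Together, Theorems 2 and 3 show that the worst-case number of questions needed for controllable graphs is exactly $n$.

One might hope to replace "controllable" in Theorem 2 by "the distribution of $Y_a$ is identifiable". This is impossible, for our rule or any other.

**Proposition 2.** *Let $n=2h+1\ge3$ and let the observed variables be binary. There are $h!$ graphs, each with $C_{\mathrm{disj}}=S$ and each identifying the distribution of $Y_a$, with the following property. Almost every $P$ near the uniform distribution arises from a model satisfying Assumption 1 on each of them, and the $h!$ resulting distributions of $Y_a$ are distinct.*

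These graphs require at least $\log_2 h!$ questions, which is of order $n\log n$. They identify the effect by assuming that certain risk factors act on the outcome only through others.

### 3.3 Control with no structural knowledge

The first branch of the rule does not use the list of causes. It is correct without any assumption that confounding can be controlled.

**Theorem 4 (Soundness).** *Under Assumption 1, if a plan is certified, then $q_{k+1}(y\mid a)$ is the density of $Y_a$ and $\mathcal G$ is controllable.*

This is the main ingredient of Theorem 2. In turn, Theorem 2 shows that the test succeeds in every controllable graph that has no sufficient adjustment set.

**Example 1 (continued).** Suppose the displayed ratio does not vary with $z$ but its denominator does. Under Assumption 1, the ratio is then the distribution of $Y_a$. The true graph need not be the napkin graph, and $L$ may be a set of covariates, some of them caused by $Z$.

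Since $q_k$ need not be an interventional distribution, we do not argue by d-separation. We first show that the value of a certified plan is unchanged when the treatment mechanism changes. We then show that it is a rational function of the remaining mechanisms that has no poles and grows at most linearly in each. This forces it to equal the causal effect.

When the observed variables are finite, the rule is easily applied to $N$ independent observations. Order the plans, and accept (I) or (N) when its largest empirical discrepancy is below $N^{-1/3}$. The discrepancies are smooth functions of the cell probabilities, so all decisions are correct with probability tending to one. By the delta method, the resulting estimator is $\sqrt N$-consistent in every controllable graph under Assumption 1.

## 4. Discussion

With pre-treatment covariates, adjustment is the only form of confounder control for which structural knowledge is indispensable. In every other controllable case, the structure that makes control possible also leaves a constraint in the data, and that constraint certifies the answer. An expert has to supply the list of causes and, if no plan is certified, the judgment that adjusting for it suffices.

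The results have three limitations. First, Proposition 1 shows that faithfulness is generic only for continuous variables and for variables with sufficiently many levels. Theorems 2 and 4 hold for binary covariates under Assumption 1, but we have not proved that the assumption is generic there. Second, the number of plans grows faster than exponentially in $n$, and we give no efficient search. Third, the consistency above is pointwise. Faithfulness alone does not in general provide uniform guarantees (Robins et al., 2003).

## Appendix A. Weights and invariance

### A.1 Elementary properties

In finite models we work with probability mass functions. For $j\le k$, let $r_j(x)$ be the conditional probability of $X=x$ under $q_j$, given the coordinates $z_{\le j}$ of $x$. Then $r_0=p$ and
$$
r_j(x)=r_{j-1}(x)\,\frac{r_{j-1}(z_{<j},w_j)}{r_{j-1}(z_{\le j},w_j)}, \tag{2}
$$
where omitted arguments are summed out. Three facts follow directly.

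- **(P1)** We have $r_k\ge p$, and $r_k$ sums to one over $\{x:Z=z\}$ for each $z$.
- **(P2)** Suppose each variable in $X$ is a pair, and the first coordinates are jointly independent of the second. Then $r_k$ is the product of the two functions obtained by applying the plan to each coordinate.
- **(P3)** Under $q_k$, the distribution of $(A,Y)$ given $X$ is still $\theta_A\theta_Y$. Moreover,
$$
\mu(y\mid a,z):=q_{k+1}(y\mid a,z)=\sum_{w_{k+1}}q_k(y\mid a,z,w_{k+1})\,q_k(w_{k+1}\mid z).
$$

Statement (I) says that $\mu$ does not depend on $z$.

**Lemma A.1.** *An equality between marginal or conditional densities of the $q_j$ and of $(X,Y_a)$ that holds in all finite models on $\mathcal G$ holds almost everywhere in all models on $\mathcal G$.*

*Proof.* Average each $\theta_v$ over dyadic cells of side $2^{-i}$ in its continuous arguments. This preserves normalization and the bounds, and gives a finite model whose levels are the cells. As $i\to\infty$, the averages converge almost everywhere to $\theta_v$. The densities in question are built by products, integrals and ratios from functions that are uniformly bounded away from zero and infinity. They therefore converge almost everywhere, by dominated convergence. ∎

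*Proof of Proposition 1.* There are finitely many statements (I) and (N). For each one that fails in some finite model, choose such a model. Let $\ell_{\mathcal G}$ bound the numbers of levels in the chosen models.

Each chosen model can be embedded in the given ranges. Partition each range into cells of positive measure, one per level. Generate the cell as in the finite model, and then a uniform point in the cell. The uniform factor for $Z_j$ cancels against its propensity score. So given $Z$, the cells have the same weighted distributions as in the finite model, and the statement still fails.

Each statement asserts that a function of $\theta$ with values in $L^\infty$ vanishes, namely $q_{k+1}(y\mid a,z)-q_{k+1}(y\mid a)$ or $q_k(a\mid z)-q_k(a)$. This function is analytic, being composed of products, integrals and reciprocals. On the segment from any model to one where it is nonzero, it has finitely many zeros. Hence it is nonzero on an open dense set. In the finite case it is a nonzero rational function, so its zero set is null. Now intersect over the statements. ∎

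The last step follows the arguments for ordinary faithfulness of Meek (1995) and Boeken, Forré and Mooij (2024).

### A.2 Changing the treatment mechanism

**Lemma A.2.** *Suppose (I) holds in all finite models on $\mathcal G$ and (N) fails in at least one. Then in every finite model,*
$$
\mu(y\mid a,z)=\mathbb E_{q_k}\big[\theta_Y(y\mid a,X)\mid Z=z\big].
$$

*Proof.* Fix a finite model $\theta$ and values $y,a,z$. For $s\in[0,1]$, let $g(s)$ be the value of $\mu(y\mid a,z)$ in (P3) when $\theta_A$ is replaced by $(1-s)\theta_A+s\delta_a$, where $\delta_a$ is the point mass at $a$. The function $g$ is smooth on $[0,1]$. The two sides of the claim are $g(0)$ and $g(1)$, so it suffices to show that $g'=0$ on $(0,1)$.

Let $\theta^\circ$ be a finite model in which (N) fails, and put $\pi(x^\circ)=\theta_A^\circ(a\mid x^\circ)$. Fix $s\in(0,1)$ and a small $\eta\geq0$. Form a new finite model on $\mathcal G$ whose pre-treatment variables are pairs, with $X$ and $X^\circ$ drawn independently from $\theta$ and $\theta^\circ$. The outcome follows $\theta_Y$ and ignores $X^\circ$. The treatment mechanism is
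$$
\big(1-s-\eta\pi(x^\circ)\big)\,\theta_A(\cdot\mid x)+\big(s+\eta\pi(x^\circ)\big)\,\delta_a .
$$

By (P2), $X$ and $X^\circ$ are independent under $q_k$ given both coordinates of $Z$ and $W_{k+1}$. Averaging over $X^\circ$ and using (P3), we obtain
$$
\mu\big(y\mid a,(z,z^\circ)\big)=\sum_{w^\circ}q_k^\circ(w^\circ\mid z^\circ)\;g\Big(s+\eta\,\mathbb E_{q_k^\circ}[\pi\mid z^\circ,w^\circ]\Big).
$$
By (I), this does not depend on $z^\circ$. Neither does its derivative at $\eta=0$, which is $g'(s)\,q_k^\circ(a\mid z^\circ)$. The second factor does depend on $z^\circ$, so $g'(s)=0$. ∎

### A.3 Returning to the original population

Lemma A.2 gives the distribution of $Y_a$ in the weighted population. We now show that the weights have not changed it.

**Lemma A.3.** *Fix a plan and a set $B\subseteq X$. Suppose that in every finite model on $\mathcal G$, and for every real function $f$ of the variables in $B$,*
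$$
\Phi=\sum_{x:Z=z}f(x)\,r_k(x)
$$
*does not depend on $z$. Then $\Phi=\mathbb E[f(X)]$ in every finite model.*

*Proof.* Fix the ranges and $f$, and regard $\Phi$ as a function of the tables $\theta_v$, $v\in X$.

*Step 1: a family of formulas for $\Phi$.* For each $j\le k$, let $\lambda^j$ be a probability vector on the levels of $Z_j$, and give $Z_j$ a new level $*$. Extend each table $\theta_v$ to a table $\bar\theta_v$ as follows. Wherever an argument $z_j$ equals $*$, whether as a parent or as $v$ itself, average over the old levels of $z_j$ with weights $\lambda^j$. Extend $f$ by zero, and put $\bar p=\prod_{v\in X}\bar\theta_v$.

The positive number $\bar p(x)$ depends on $\lambda^j$ only if $z_j=*$. In that case it is a polynomial in $\lambda^j$, and taking $\lambda^j$ to be the point mass at $i$ has the same effect as replacing $*$ by $i$.

Define recursively, for $j=1,\dots,k$,
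$$
M_j(w,\zeta)=\sum_x\bar p(x)\prod_{l<j}\rho_l(w_l),
\qquad
\rho_j(w)=\frac{\sum_{i\ne *}M_j(w,i)}{M_j(w,*)} . \tag{3}
$$
The first sum is over all $x$ with $z_1=\dots=z_{j-1}=*$, $z_j=\zeta$, $w_j=w$, and no star among $z_{j+1},\dots,z_k$. Thus $\rho_j$ depends on $\lambda^1,\dots,\lambda^j$ but not on the later vectors. We claim that for every choice of the $\lambda^j$,
$$
\Phi=\sum_{x:\,z_1=\dots=z_k=*}f(x)\,\bar p(x)\prod_{j=1}^k\rho_j(w_j). \tag{4}
$$

To prove this, define a finite model $\theta^\varepsilon$ on the enlarged ranges. Vertices outside $Z$ use $\bar\theta_v$. The vertex $Z_j$ takes the value $*$ with probability $\varepsilon\bar\theta_{Z_j}(*\mid\text{parents})$, and otherwise follows $\bar\theta_{Z_j}$ on its old levels. As $\varepsilon\to0$, a configuration $x$ with $c$ stars has probability $\varepsilon^c(\bar p(x)+o(1))$.

By induction on $j$, the ratio in (2) at $z_1=\dots=z_j=*$ equals $\varepsilon^{-1}(\rho_j(w_j)+o(1))$. Indeed, the earlier ratios cancel the factors $\varepsilon$ of the first $j-1$ stars, and they do not depend on $z_j,\dots,z_k$. So the numerator tends to $\sum_{i\ne*}M_j(w_j,i)$, and the denominator is $\varepsilon(M_j(w_j,*)+o(1))$.

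Hence the value of $\Phi$ for $\theta^\varepsilon$, computed at $z=(*,\dots,*)$, tends to the right side of (4). At a value $z$ without stars, the ratios in (2) tend to those of the original model, and the value tends to the original $\Phi$. The two computations agree by hypothesis, which proves (4).

*Step 2: $\Phi$ is affine in each table.* Let one table move along a segment, $\theta_v=(1-t)\theta_v'+t\theta_v''$, and hold the others fixed. For each choice of the $\lambda^j$, (4) is an identity between rational functions of $t$, and each $\bar p(x)$ is affine in $t$.

Fix $t_0\in\mathbb C\cup\{\infty\}$, and write $\operatorname{ord}$ for the order of vanishing at $t_0$. We choose $\lambda^1,\dots,\lambda^k$ in turn so that no $\rho_j(w)$ has a pole at $t_0$.

Suppose $\lambda^1,\dots,\lambda^{j-1}$ have been chosen. Then $M_j(w,*)$ is a polynomial in $\lambda^j$ whose coefficients are rational in $t$. Its Laurent coefficients at $t_0$ are therefore polynomials in $\lambda^j$. For each $w$, take the first coefficient that does not vanish identically on the simplex. There are finitely many $w$, so we can choose $\lambda^j$ at which all these coefficients are nonzero.

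This choice minimizes $\operatorname{ord}M_j(w,*)$ over the simplex for every $w$. At the $i$th vertex of the simplex, $M_j(w,*)$ equals $M_j(w,i)$. Consequently
$$
\operatorname{ord}M_j(w,*)\le\operatorname{ord}M_j(w,i)\qquad\text{for all }i\ne *,
$$
and (3) gives $\operatorname{ord}\rho_j(w)\ge0$.

With these choices, (4) shows that $\Phi$ has no pole at $t_0$ if $t_0$ is finite, and at most a simple pole if $t_0=\infty$. The choices depend on $t_0$, but $\Phi$ does not depend on them. So $\Phi$ is a polynomial in $t$ of degree at most one.

*Step 3: deterministic tables.* Both $\Phi$ and $\mathbb E[f(X)]$ are affine in each table separately. They extend to polynomials on the product of the closed polytopes of tables, and these polynomials are determined by their values where all tables are deterministic.

Let $\theta$ approach such a point. Then $p$ tends to the point mass at some $x^\circ$. Compute $\Phi$ at the value of $z$ occurring in $x^\circ$. By (P1), $r_k(x^\circ)\ge p(x^\circ)\to1$, so $\Phi\to f(x^\circ)$. This is also the limit of $\mathbb E[f(X)]$. ∎

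**Lemma A.4.** *Under the hypotheses of Lemma A.2, $\mu(y\mid a,z)$ is the density of $Y_a$ in every model on $\mathcal G$.*

*Proof.* Let $B$ be the set of parents of $Y$ in $\mathcal G$ other than $A$. Any function $f$ of $B$ with values in $(0,1)$ equals $\theta_Y(1\mid a,\cdot)$ for some binary outcome. By Lemma A.2 and (I), $\mathbb E_{q_k}[f\mid Z=z]$ does not depend on $z$. By linearity, this holds for all real $f$. Lemmas A.2 and A.3 now give $\mu(y\mid a,z)=\mathbb E[\theta_Y(y\mid a,X)]$ in finite models. Lemma A.1 extends this to all models. ∎

## Appendix B. Graphical results

### B.1 Constructing a plan

In this subsection, parents and children refer to the latent projection. For $H\subseteq V$, let $Q[H]$ be the product of the tables of $H$ and of all hidden vertices, summed over the hidden variables. It is the distribution of $H$ when $V\setminus H$ is set by intervention. We use the following standard facts (Tian and Pearl, 2002).

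- **(Q1)** $Q[H]$ depends only on $H$ and its parents. It equals the marginal distribution of $H$ if $H$ contains all its parents.
- **(Q2)** If $v\in H$ has no child in $H$, then $\sum_vQ[H]=Q[H\setminus\{v\}]$.
- **(Q3)** If $H$ and $H'$ are disjoint and no bidirected edge joins them, then $Q[H\cup H']=Q[H]\,Q[H']$.

**Lemma B.1.** *Suppose $\mathcal G$ has no obstruction. Then there is a plan such that $q_{k+1}(d,y\mid a,z)$ is the density of $(D,Y_a)$ in every model. If $C_{\mathrm{disj}}$ is not sufficient, then (N) fails for this plan in some finite model.*

*Proof.* By Lemma A.1 we may work with finite models. The construction adapts the recursion of Tian and Pearl; see also the fixing operation of Richardson et al. (2023).

Put $R=C_{\mathrm{disj}}\setminus D$ and $H_0=D\cup R\cup\{A,Y\}$. A vertex of $R$ has no child in $D\cup\{Y\}$, and it has a directed path to $A$ within $R\cup\{A\}$. Fix a topological order of $H_0$ that lists $D$, then $R$, then $A$, then $Y$.

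*The plan.* Given $H_\ell\supseteq D\cup\{A,Y\}$, let $T_\ell$ be the district of $Y$ in $H_\ell$. If $A\notin T_\ell$, stop and put $m=\ell$. Otherwise, since $T_\ell$ is not an obstruction, some $e_\ell\in T_\ell\cap R$ has no child in $T_\ell$. Put
$$
F_\ell=(H_\ell\cap R)\setminus T_\ell,\qquad H_{\ell+1}=H_\ell\setminus(F_\ell\cup\{e_\ell\}).
$$
All children of $e_\ell$ in $H_\ell$ lie in $F_\ell$, so $e_\ell$ has no child in $H_{\ell+1}$.

Let $Z$ list $F_0\cup\dots\cup F_{m-1}$ in the topological order. If $Z_j\in F_\ell$, let $W_j$ be the set of its predecessors in $H_\ell\setminus Z$. Let $W_{k+1}=H_m\setminus\{A,Y\}$.

*The weights.* For $v\in F_\ell$, define
$$
\omega_v=\frac{Q[\{u\in H_\ell:u<v\}]}{Q[\{u\in H_\ell:u\le v\}]} .
$$
By (Q1), this depends only on $v$ and its predecessors, and not on $e_0,\dots,e_{\ell-1}$. We claim that for every initial segment $I$ of the order and every $\ell\le m$,
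$$
\sum_{\{e_0,\dots,e_{\ell-1}\}\cap I}\;Q[I]\prod_{v\in I\cap(F_0\cup\dots\cup F_{\ell-1})}\omega_v\;=\;Q[H_\ell\cap I], \tag{5}
$$
where the sum is over the values of the indicated variables.

This is trivial for $\ell=0$. For the induction step, put $K=H_\ell\setminus T_\ell$. By (Q3), we may replace $H_\ell$ by $K$ in the definition of $\omega_v$ for $v\in F_\ell$. The vertices of $F_\ell$ come last in $K$, so the product telescopes:
$$
\prod_{v\in F_\ell\cap I}\omega_v=\frac{Q[(K\setminus F_\ell)\cap I]}{Q[K\cap I]} .
$$
This product does not involve the variables summed in (5). Multiplying (5) by it gives $Q[(H_\ell\setminus F_\ell)\cap I]$ on the right, by (Q3). If $e_\ell\in I$, we then sum over $e_\ell$ using (Q2). This proves (5) for $\ell+1$.

Next we show by induction on $j$ that the ratio in (2) is $\omega_{Z_j}$. Let $Z_j\in F_\ell$, and let $I$ end at $Z_j$. The margin of $r_{j-1}$ on $I$ is $Q[I]\prod_{i<j}\omega_{Z_i}$. Summing over those of $e_0,\dots,e_{\ell-1}$ that lie in $I$ leaves exactly the variables $Z_{\le j}$ and $W_j$. By (5), the result is
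$$
Q[H_\ell\cap I]\prod_{i<j:\ Z_i\in F_\ell\cup\dots\cup F_{m-1}}\omega_{Z_i}.
$$
Here we used that the last product does not involve the summed variables. It does not involve $z_j$ either, so it cancels from the ratio in (2), which is therefore $\omega_{Z_j}$.

Taking $I=H_0$ and $\ell=m$ in (5), we conclude that $H_m$ has distribution $Q[H_m]$ given $Z$ under $q_k$.

*The last step.* Put $K=H_m\setminus T_m$, which contains $A$. By (Q2) and (Q3), the inverse propensity score of $A$ is
$$
\frac{Q[H_m\setminus\{A,Y\}]}{Q[H_m\setminus\{Y\}]}=\frac{Q[K\setminus\{A\}]}{Q[K]} .
$$
So under $q_{k+1}$, the set $H_m\setminus\{A\}$ has distribution $Q[H_m\setminus\{A\}]$ given $(Z,A)$. Summing over $H_m\cap R$ in reverse order gives $Q[D\cup\{Y\}]$. All parents of $D\cup\{Y\}$ lie in $D\cup\{A\}$, so this is the distribution of $(D,Y_a)$.

*Relevance.* Every vertex on a path between $A$ and $Y$ that is open given $C_{\mathrm{disj}}$ lies in $H_0$. Its interior vertices are thus conditioned on, and must be colliders. A back-door path has arrowheads at both ends. Hence the open back-door paths are exactly the bidirected paths from $A$ to $Y$ within $H_0$. That is, in any graph,
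$$
C_{\mathrm{disj}}\text{ is sufficient}\iff A\notin T_0 . \tag{6}
$$

If $C_{\mathrm{disj}}$ is not sufficient, then $m\ge1$. Take a directed path from $e_0$ to $A$, and let $v$ be its last vertex outside $H_m$. Since $v$ has a child in $H_m$, it is none of the $e_\ell$. So $v\in Z$.

Consider the binary model in which each vertex after $v$ on a corresponding directed path in $\mathcal G$ is a noisy copy of its predecessor, and all other vertices ignore their parents. The distribution of $A$ under $Q[H_m]$ depends on $v$. So (N) fails. ∎

### B.2 Obstructions

The next lemma adapts the parity construction of Shpitser and Pearl (2006).

**Lemma B.2.** *Suppose $\mathcal G$ has an obstruction $T$. Then:*

*(i) $\mathcal G$ is not controllable;*

*(ii) the distribution of $Y_a$ is not identifiable in $\mathcal G^+$;*

*(iii) no plan has $\mu(y\mid a,z)=\mathbb P(Y_a=y)$ for all $y,a,z$ in all finite models.*

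*Proof.* Let all observed variables take values $\pm1$. Choose a spanning tree of bidirected edges in $T$. For each vertex of $T\setminus(D\cup\{Y\})$, choose one child in $T$.

For each tree edge $e$, a hidden common ancestor generates a uniform sign $u_e$ and sends it to the two endpoints. Each vertex with a chosen child sends its own value to that child. Signs travel through hidden vertices in separate coordinates, and each is flipped independently with probability $1/4$ at every step. Each vertex of $T$ is the product of the signs it receives. All other variables are independent uniform signs. This defines a finite model.

For $v\in T$, let $\tilde x_v$ be $x_v$ times the values of the vertices that chose $v$. Then $\tilde x_v=\xi_v\prod_{e\ni v}u_e$, where the $\xi_v$ are independent signs with positive means. The vector $(\prod_{e\ni v}u_e)_{v\in T}$ is uniform on the sign vectors with product one. So $\tilde x$ has density $1+\kappa\prod_v\tilde x_v$, where $\kappa=\prod_v\mathbb E\,\xi_v>0$.

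The map $x\mapsto\tilde x$ is a bijection by acyclicity, and each vertex with a chosen child occurs twice in $\prod_v\tilde x_v$. Therefore $V$ has density
$$
1+\kappa\,y\chi,\qquad \chi=\prod_{d\in T\cap D}x_d . \tag{7}
$$
Moreover, $(X,Y_a)$ is distributed as $(X,aAY)$.

(i) By (7), $\mathbb E[Y_a\chi]=a\,\mathbb E[AY\chi]=0$, while $\mathbb E[Y\chi\mid S,A]=\kappa$. Taking $h=1$ and $h=y\chi$ in (1) would give $\kappa=0$.

(ii) In $\mathcal G^+$, additionally let each vertex of $T\cap D$ choose the child $Y$. The observed density becomes $1+\kappa y$, and $\mathbb E\,Y_a=0$. A model in which all vertices ignore their parents can have the same observed density, and it has $\mathbb E\,Y_a=\kappa$.

(iii) Return to the model (7). Give $Y$, and every vertex of $\mathcal G$ with a directed path to $Y$ avoiding $A$, an extra coordinate in $\{0,1\}$, called its flag. The flag is set to 1 exactly when all flags of its parents are 1 and, for a vertex of $T\cap D$, its own sign is $+1$. It is then flipped with probability $\eta$.

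Write the outcome as $(Y,\varphi)$, where $\varphi$ is its flag, and put $\beta=2^{-|T\cap D|}$. The flags depend only on the signs in $T\cap D$ and on fresh noise. Hence $\varphi$ is unaffected by treatment, and as $\eta\to0$,
$$
\mathbb E[Y\mid S,A,\varphi]=\kappa\chi,\qquad \mathbb E[Y_a\varphi]=0,\qquad \mathbb E\,\varphi=\beta+o(1).
$$

Call the signs in $T\cap D$ and the flags in $D$ the core. Let $\mathcal E$ be the event that all core coordinates equal 1. It has probability $\beta+o(1)$. On $\mathcal E$ we have $\chi=1$ and $\mathbb P(\varphi=1\mid S,A)=1-o(1)$. The other coordinates of $(S,A)$ are uniform and independent of the core.

Suppose a plan as in (iii) exists. Choose $z$ consistent with $\mathcal E$, and let $q=q_{k+1}(\cdot\mid a,z)$. The last step of the plan changes nothing, because $A$ is uniform and independent of $S$. By (P1) and (P2), $q(\mathcal E)\ge\beta+o(1)$.

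Under $q$, the outcome has the distribution of the potential outcome. So $\mathbb E_q\varphi=\beta+o(1)$ and $\mathbb E_q[Y\varphi]=0$. Weighting does not change the distribution of the outcome given $(S,A)$, so
$$
0=\mathbb E_q[Y\varphi]=\kappa\,\mathbb E_q[\chi\varphi]\ \ge\ \kappa\big(2\,q(\mathcal E,\varphi=1)-\mathbb E_q\varphi\big)\ \ge\ \kappa\beta+o(1).
$$
This is a contradiction for small $\eta$. ∎

### B.3 The main theorems

*Proof of Theorem 1.* Lemma B.2(i) gives (a) ⇒ (b). Lemma B.1 gives (b) ⇒ (c), since $A$ is uniform under $q_{k+1}$. The implication (c) ⇒ (a) is immediate, and Lemma B.2(ii) gives (d) ⇒ (b). Finally, $\mathcal G$ and $\mathcal G^+$ have the same set $D$ and the same obstructions. So Lemma B.1 applied to $\mathcal G^+$ gives (b) ⇒ (d). ∎

*Proof of Theorem 4.* For a certified plan, (I) holds in all finite models by Assumption 1, and (N) fails in some finite model by Lemma A.1. By Lemma A.4, $\mu(y\mid a,z)$ is the density of $Y_a$ in every model, and hence so is $q_{k+1}(y\mid a)$. By Lemma B.2(iii) there is no obstruction, so $\mathcal G$ is controllable. ∎

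*Proof of Theorem 2.* Every obstruction consists of ancestors of $Y$, and so lies in $T_0$. If $C_{\mathrm{disj}}$ is sufficient, then (6) shows that there is no obstruction. If a plan is certified, Theorem 4 applies. In both cases $\mathcal G$ is controllable.

Conversely, suppose $\mathcal G$ is controllable and $C_{\mathrm{disj}}$ is not sufficient. The plan of Lemma B.1 satisfies (I). It violates (N) in some finite model, and hence in the true model by Assumption 1. So it is certified.

Thus, in a controllable graph, either the rule uses a certified plan and is correct by Theorem 4, or it adjusts for a sufficient set. ∎

### B.4 Lower bounds

*Proof of Theorem 3.* For a plan with $k\ge1$, each of (I) and (N) is a system of rational equations in $P$. Both fail if $S$ is uniform and $A,Y$ are conditionally independent given $S$, each depending nontrivially on $Z_1$ and on nothing else. So almost every $P$ satisfies none of these statements. Any model with such an observed distribution satisfies Assumption 1.

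If $J\ne J'$, the average effects obtained by adjusting for $J$ and for $J'$ are different rational functions of $P$. To see this, let one covariate in the symmetric difference confound $A$ and $Y$, and let all other covariates be independent noise. Hence the $2^n$ adjusted values are distinct for almost every $P$.

It remains to realize a positive $P$ with a given $J$. Generate $J$ from its marginal distribution along a complete DAG. Given $J=j$, generate independent hidden variables $U\sim P(A\mid j)$ and $U'_a\sim P(Y\mid a,j)$ for both $a$. With probability $1-\delta$ put $A=U$, and otherwise draw $A$ afresh from $P(A\mid j)$. With probability $1-\delta$ put $Y=U'_A$, and otherwise draw $Y$ afresh from $P(Y\mid A,j)$. Then $(J,A,Y)$ has the required distribution.

Generate $L=S\setminus J$ from a kernel $\gamma(l\mid j,U,U'_U)$, again along a complete DAG. We need
$$
\sum_{u,v}\mathbb P(U=u,\,U'_u=v\mid j,a,y)\,\gamma(l\mid j,u,v)=P(l\mid j,a,y).
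$$
For each $j$, the coefficients form a $4\times4$ stochastic matrix that tends to the identity as $\delta\to0$. For small $\delta$ the solution $\gamma$ is therefore positive. It sums to one over $l$, because the inverse matrix preserves constant vectors.

In this graph $J$ consists of parents of $A$ and $Y$, and no vertex of $L$ is an ancestor of either. So $C_{\mathrm{disj}}=J$. Every back-door path has a non-collider in $J$ or a collider in $L$, and $L$ has no descendant in $J$. So $J$ is sufficient. ∎

*Proof of Proposition 2.* Let $S$ consist of $E=\{E_1,\dots,E_h\}$, $F=\{F_1,\dots,F_h\}$ and a vertex $L$. For a permutation $\sigma$, order the vertices as
$$
E_{\sigma(1)},F_1,\dots,E_{\sigma(h)},F_h,L,A,Y .
$$
The graph $\mathcal G_\sigma$ has an edge into each $F_j$ from every earlier vertex, and from each $F_j$ to every later vertex. It also has $L\to A\to Y$. Its bidirected edges, each represented by its own hidden parent, are $L\leftrightarrow Y$ and all $E_i\leftrightarrow E_j$, $E_i\leftrightarrow L$ and $E_i\leftrightarrow A$.

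*The effect is identifiable.* Let $\nu=p/\prod_jp(f_j\mid\text{predecessors})$, which is the distribution under an intervention on $F$. Let $U$ be the hidden parent of $Y$. Under $\nu$, $A$ is independent of $U$ given $L$. Under $p$, $U$ is independent of $F$. Therefore
$$
\mathbb P(Y_a=y)=\sum_fp(f)\sum_l\nu(y\mid a,l,f)\,\nu(l\mid f). \tag{8}
$$

*The formulas are distinct.* For two different permutations, some $E_i$ precedes some $F_j$ in one order and follows it in the other. Evaluate (8) at a distribution in which all variables other than $E_i,F_j,Y$ are independent uniform noise. The first order gives $\sum p(e_i)p(f_j)p(y\mid e_i,f_j)$, and the second gives $p(y)$. So the $h!$ rational functions are distinct, and their values are distinct almost everywhere.

*Each graph generates a neighborhood of the uniform distribution.* We use a perturbation argument in the manner of Evans (2018). Code the variables as $\pm1$ and write $\chi_B=\prod_{v\in B}x_v$. For each nonempty $B\subseteq V$, define $T_B$ according to the last vertex $b$ of $B$:

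| Last vertex | $T_B$ |
|---|---|
| $b\in F$ | $\{b\}$ |
| $b\in E\cup\{L\}$ | $B\setminus F$ |
| $b=A$ | $B\setminus(F\cup\{L\})$ |
| $b=Y$ and $B\cap E=\emptyset$ | $B\setminus(F\cup\{A\})$ |
| $b=Y$ and $B\cap E\ne\emptyset$ | $(B\cap E)\cup\{L,A,Y\}$ |

In each case $T_B$ is connected, and every vertex in the symmetric difference of $B$ and $T_B$ has a child in $T_B$. Assign each such vertex to one such child. This gives sets $P_{v,B}$ of parents of $v$ with $\prod_{v\in T_B}x_v\chi_{P_{v,B}}=\chi_B$.

Choose a spanning tree and a root for each $T_B$. Let the hidden parent of each tree edge $e$ carry an independent uniform sign $u_{e,B}$. For small $\delta>0$, define
$$
\theta_v=1+\delta\sum_{B:\,v\in T_B}c_{v,B}\;x_v\,\chi_{P_{v,B}}\prod_{e\ni v}u_{e,B},
$$
where $e$ ranges over the tree of $T_B$. Here $c_{v,B}$ is a parameter $\varepsilon_B\in(-1,1)$ at the root and equals 1 elsewhere.

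Expand $\prod_v\theta_v$ and average over the hidden signs. A term survives only if, for each $B$, either all or none of the vertices of $T_B$ contribute their $B$-summand. So the observed density is
$$
1+\sum_B\delta^{|T_B|}\varepsilon_B\chi_B+O(\|\varepsilon\|^2).
$$
The $\chi_B$ form a basis of the mean-zero functions. By the inverse function theorem, these densities cover a neighborhood of the uniform density.

Intersect the neighborhoods over $\sigma$. As in the proof of Theorem 3, Assumption 1 holds for almost every $P$ in the intersection. ∎
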